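# The Global Optimization Geometry of Low-Rank Matrix Optimization up to the Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the minimization of a general loss $f(X)$ over rectangular matrices of rank at most $r$, using the factorization $X=UV^{T}$ and the standard balancing regularizer. Suppose that $f$ is restricted strongly convex and smooth with constants $1\mp c$ and has a critical point of rank $r^\star\le r$. We give explicit gradient and curvature bounds on the whole factor space for every $c<1/(1+\sqrt{r^\star/r})$, which is the largest possible range. For $r=r^\star$ this yields the robust strict saddle property for all $c<1/2$, with curvature and gradient thresholds that do not depend on the dimensions, the rank or the condition number. The best previous range for this problem was $c<1/3$. We also determine the worst-case negative curvature at a saddle point exactly and, for $r=r^\star$, the trade-off between curvature and gradient up to an absolute constant. For noisy matrix sensing, the results close a factor-of-two gap between the known necessary and sufficient conditions for approximate second-order points to recover the unknown matrix.

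## I. Introduction

Many estimation problems in signal processing and machine learning take the form

$$\operatorname*{minimize}_{X\in\mathbb R^{n\times m}}\ f(X)\quad\text{subject to}\quad \operatorname{rank}(X)\le r .\tag{1}$$

At large scale, (1) is usually solved by local search over factors $U\in\mathbb R^{n\times r}$ and $V\in\mathbb R^{m\times r}$ [2]. With the balancing regularizer of [14], the objective becomes

$$G(W):=\underbrace{f(UV^T)}_{h(W)}+\underbrace{\tfrac18\|U^TU-V^TV\|_F^2}_{\rho(W)},\qquad W=\begin{bmatrix}U\\ V\end{bmatrix}.\tag{2}$$

An algorithm that runs for finitely many steps reaches only approximately critical points. Its analysis therefore needs more than the absence of spurious local minima. It needs every point away from the solutions to have a quantifiably large gradient or a quantifiably negative curvature [3], [4].

Zhu, Li, Tang and Wakin [1, Theorem 1] proved such a *robust strict saddle property* for (2). They assume that $f$ has a critical point $X^\star$ of rank $r$, and that its Hessian lies between $1-c$ and $1+c$ on low-rank matrices, where

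$$c\le \frac1{100}\,\frac{\sigma_r^{3/2}(X^\star)}{\|X^\star\|_F\,\|X^\star\|^{1/2}}.\tag{3}$$

The right-hand side is at most $1/(100\sqrt r)$ and decreases with the condition number of $X^\star$. We determine how far (3) can be relaxed, and how the landscape degrades as $c$ approaches the limit.

### A. Summary of results and outline

Section II recalls the definitions. Section III states the results, in which $r^\star$ is the rank of $X^\star$ and $\sigma$ is its smallest nonzero singular value.

- Theorem 1 replaces (3) by $c<1/2$. The local regularity condition holds on the same ball as in [1]. Every point has either curvature at most $-\frac12(1-2c)\sigma$, or gradient at least $\frac1{175}(1-2c)\sigma$ times its distance to the solution set.
- Theorems 2 and 3 allow any $r\ge r^\star$ and any $c<c^\star:=1/(1+\sqrt{r^\star/r})$. They do not require $\nabla f(X^\star)=0$.
- Theorem 4 gives matching examples. The range of $c$ and the curvature at saddles are exactly optimal. For $r=r^\star$, the gradient bound is optimal up to an absolute constant.

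All proofs are in the appendices. The main step, Lemma 4, turns an arbitrary point $W$ into a pair of exactly orthogonal positive semidefinite (PSD) matrices. The point may be unbalanced or nearly rank deficient, and the conversion loses nothing in the constant $c$.

### B. Relation to existing work

One line of work concerns *exact* second-order critical points. Ha, Liu and Barber [11] excluded spurious ones for rectangular problems when $c<1/3$. R. Y. Zhang [10] found the sharp threshold $c^\star$ for PSD problems. It was extended to rectangular problems with a nuclear norm penalty by Ouyang, Pong and Yue [12], and to noisy problems with or without that penalty by McRae and Zhang [13]. Thus the value of $c^\star$ is not new. These rectangular results, however, assume a zero gradient and a PSD Hessian. A compactness argument can make such a statement robust for one fixed $f$, but it supplies no constants.

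A second line concerns *approximate* critical points, as we do. For PSD problems, strict saddle results are known up to $c=1/2$ for general losses [7], and up to $c^\star$ for least squares [8], [9]. The known ranges for the rectangular problem (2) are smaller.

- Ge, Jin and Zheng [5] treat least squares with $c\le 1/20$.
- H. Zhang, Bi and Lavaei [6] treat general losses with $r=r^\star$ and $c<1/3$; see also [7].
- R. Y. Zhang [9, Theorem 1.6 and Corollary 1.7] treats noisy least squares with $r\ge r^\star$ and $c<c^\star/2$, and shows that $c<c^\star$ is necessary.

We reach the full range $c<c^\star$ for general losses. To our knowledge, the exact saddle curvature and the optimal trade-off between gradient and curvature are also new.

Several ingredients are borrowed. Passing from $UV^T$ to $WW^T$ is standard [1], [5], [14]. Rank-one Hessian tests are used at exact critical points in [11], [13], and Lemma 3 is an inexact version of them. The use of von Neumann's inequality followed by a count of indices, in Lemma 1, follows the idea of [12]. Our examples adapt the rank-one perturbations of the identity used in [9], [13].

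### C. Notation

We write $\|\cdot\|$ for the spectral norm (the Euclidean norm for vectors) and $\|\cdot\|_F$ for the Frobenius norm. Singular values $\sigma_i$ and eigenvalues $\lambda_i$ are listed in decreasing order, and $x_+=\max\{x,0\}$. The set of $r\times r$ orthogonal matrices is $\mathcal O_r$. Hessians are written as bilinear forms. Throughout, $r\le\min\{n,m\}$.

## II. Preliminaries

The function $G$ is invariant under $W\mapsto WR$ for $R\in\mathcal O_r$. Given a minimizer $W^\star$, we therefore use

$$\operatorname{dist}(W,W^\star)=\min_{R\in\mathcal O_r}\|W-W^\star R\|_F .$$

Below, $R$ denotes a minimizing matrix. For this choice, $W^TW^\star R$ is symmetric [1, Lemma 3].

**Definition 1** (Regularity condition [14], [15]). $G$ satisfies the $(\alpha,\beta,\delta)$-regularity condition if, whenever $\operatorname{dist}(W,W^\star)\le\delta$,

$$\langle\nabla G(W),W-W^\star R\rangle\ge\alpha\operatorname{dist}^2(W,W^\star)+\beta\|\nabla G(W)\|_F^2 .$$

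**Definition 2** (Robust strict saddle property [1], [3]). $G$ has the $(\alpha,\beta,\gamma,\epsilon,\delta)$-robust strict saddle property if it satisfies the $(\alpha,\beta,2\delta)$-regularity condition, and every $W$ with $\operatorname{dist}(W,W^\star)>\delta$ has $\lambda_{\min}(\nabla^2G(W))\le-\gamma$ or $\|\nabla G(W)\|_F\ge\epsilon$.

We use three known inequalities. For symmetric $Y,Z$, von Neumann's inequality states that $\langle Y,Z\rangle\le\sum_i\lambda_i(Y)\lambda_i(Z)$. The Hoffman–Wielandt inequality states that $\|Y-Z\|_F^2\ge\sum_i(\lambda_i(Y)-\lambda_i(Z))^2$. Both are in [16]. Finally, by [14, Lemma 5.4],

$$\|WW^T-W^\star W^{\star T}\|_F^2\ge2(\sqrt2-1)\,\sigma_r^2(W^\star)\operatorname{dist}^2(W,W^\star).\tag{4}$$

## III. Low-Rank Matrix Optimization with the Factorization Approach

### A. Assumptions

**Assumption 1.** The matrix $X^\star$ has rank $r^\star$, where $1\le r^\star\le r$. We set

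$$p=r+r^\star,\qquad \sigma=\sigma_{r^\star}(X^\star),\qquad \nu=\sqrt p\,\|\nabla f(X^\star)\| .$$

**Assumption 2.** The function $f$ is twice continuously differentiable, and there is $c\in[0,1)$ such that, for all $X,Y$ of rank at most $p$,

$$(1-c)\|Y\|_F^2\le[\nabla^2f(X)](Y,Y)\le(1+c)\|Y\|_F^2 .$$

The setting of [1] is $r^\star=r$ and $\nu=0$, with Assumption 2 imposed on directions of rank up to $4r$ instead of $2r$.

Let $X^\star=\Phi\Sigma\Psi^T$ be a reduced SVD. Put $U^\star=[\Phi\Sigma^{1/2},0]$ and $V^\star=[\Psi\Sigma^{1/2},0]$, each with $r$ columns, and stack them into $W^\star$. We measure the error by

$$d=d(W):=\tfrac12\|WW^T-W^\star W^{\star T}\|_F .$$

With $E=UV^T-X^\star$ and $B=U^TU-V^TV$, we have

$$\|E\|_F\le\sqrt2\,d,\qquad \|E\|_F^2+\tfrac14\|B\|_F^2=d^2+\tfrac12\|U^TU^\star-V^TV^\star\|_F^2 .\tag{5}$$

The inequality comes from the off-diagonal blocks of $WW^T-W^\star W^{\star T}$. The identity follows by expanding both sides [1, Lemma 4].

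If $\nu=0$, Taylor's theorem and (5) give $G(W)-G(W^\star)\ge\frac{1-c}2d^2$. The global minimizers of $G$ are then exactly the points with $d=0$.

### B. Global geometry for exact parameterization

**Theorem 1.** *Suppose Assumptions 1 and 2 hold with $r^\star=r$, $\nabla f(X^\star)=0$ and $c<1/2$. Let $\mathcal R_1=\{W:\operatorname{dist}(W,W^\star)\le\sigma^{1/2}\}$.*

*1) Every $W\in\mathcal R_1$ satisfies*

$$\langle\nabla G(W),W-W^\star R\rangle\ge\frac{\sigma}{16}\operatorname{dist}^2(W,W^\star)+\frac{1}{105\|X^\star\|}\|\nabla G(W)\|_F^2 .\tag{6}$$

*2) Every $W\in\mathbb R^{(n+m)\times r}$ satisfies at least one of*

$$\lambda_{\min}(\nabla^2G(W))\le-\frac{1-2c}{2}\,\sigma,\qquad \|\nabla G(W)\|_F\ge\frac{1-2c}{175}\,\sigma\operatorname{dist}(W,W^\star).\tag{7}$$

*3) Every critical point that is not a global minimizer satisfies*

$$\lambda_{\min}(\nabla^2G(W))\le-\Big(1-c\sqrt{\tfrac{2}{1-c}}\Big)\sigma .\tag{8}$$

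*In particular, $G$ has the robust strict saddle property with parameters*

$$\Big(\frac{\sigma}{16},\ \frac1{105\|X^\star\|},\ \frac{1-2c}2\sigma,\ \frac{1-2c}{350}\sigma^{3/2},\ \frac12\sigma^{1/2}\Big).$$

The proof is in Appendix E.

*Remark 1.* In [1], the complement of $\mathcal R_1$ is split into a curvature region and a gradient region that do not depend on $f$. In (7), which alternative holds may depend on $f$. This cannot be avoided for $c\ge2/5$; see Theorem 4, part 4.

### C. Extension to the over-parameterized and noisy cases

For $t\in[0,1)$, define

$$K(t)=\sqrt{1+\frac{r^\star}{r}\cdot\frac{1+t}{1-t}},\qquad \gamma(t)=1-tK(t).\tag{9}$$

The function $\gamma$ is strictly decreasing, with $\gamma(0)=1$ and $\gamma(c^\star)=0$. For $r=r^\star$ we have $K(t)=\sqrt{2/(1-t)}$. When $d>0$, we also define

$$\ell=\ell(W):=\frac{\sigma d}{\sqrt{d^2+(r-r^\star)\sigma^2}} .$$

Thus $\ell\le\sigma$, with equality when $r=r^\star$.

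**Theorem 2.** *Suppose Assumptions 1 and 2 hold with $c<c^\star$. Fix $\bar c\in(c,c^\star]$ and put $\eta=1-c-\gamma(\bar c)$. Then every $W$ with $d>0$ satisfies at least one of*

$$\lambda_{\min}(\nabla^2G(W))<-\gamma(\bar c)\,\sigma,\qquad \|\nabla G(W)\|_F\ge\frac{\sqrt{\eta\,\ell}}{15}\Big((\bar c-c)\,d-3\nu\Big).\tag{10}$$

*If $\nu=0$, every critical point that is not a global minimizer satisfies $\lambda_{\min}(\nabla^2G(W))\le-\gamma(c)\sigma$.*

The proof is in Appendix C. The parameter $\bar c$ trades curvature against gradient. Note that $\eta=\bar cK(\bar c)-c$ lies in $[\bar c-c,1]$.

*Remark 2.* The thresholds $\sigma/6$ and $\sigma^{3/2}/50$ of [1] are not lost in the wider range. If $r=r^\star$, $\nu=0$ and $c\le1/100$, take $\bar c=0.44$. Then $\gamma(\bar c)>1/6$ and $\eta\ge0.82$. Outside $\mathcal R_1$ we have $d\ge\frac{\sqrt3}2\sigma$ (Appendix E), so the gradient bound in (10) exceeds $\sigma^{3/2}/50$.

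The next bound does not involve the spectrum of $X^\star$ at all. It is proved in Appendix D.

**Theorem 3.** *Suppose Assumptions 1 and 2 hold with $c<c^\star$. If $\|\nabla G(W)\|_F\le\epsilon$ and $\nabla^2G(W)\succeq-\lambda I$ with $\lambda\ge0$, then*

$$d(W)\le\frac{\sqrt2\,\nu+\sqrt p\,\lambda+6\,p^{1/6}\epsilon^{2/3}}{c^\star-c}.\tag{11}$$

### D. Optimality of the bounds

Call $(f,X^\star)$ *admissible* if $f$ is quadratic and Assumptions 1 and 2 hold with $\nu=0$ and $\sigma=1$.

**Theorem 4.** *Let $n,m\ge r+r^\star$.*

*1) For every $c\in[0,1)$, some admissible pair has a critical point $W$ with $d>0$ such that $\lambda_{\min}(\nabla^2G(W))=-\gamma(c)$ if $c<c^\star$, and $\nabla^2G(W)\succeq0$ if $c\ge c^\star$.*

*2) If $r=r^\star$ and $0\le c<\bar c\le1/2$, some admissible pair has a point $W$ with $d>0$, $\lambda_{\min}(\nabla^2G(W))\ge-\gamma(\bar c)$ and*

$$\|\nabla G(W)\|_F\le(\bar c-c)\min\big\{6\sqrt{\eta\ell}\,d,\ 3\operatorname{dist}(W,W^\star)\big\}.$$

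*3) If $r>r^\star$, some admissible pair with $c=0$ has, for every value $d>0$, a point with that error such that $\nabla^2G(W)\succeq0$ and $\|\nabla G(W)\|_F=\sqrt2\,(r-r^\star)^{-1/4}d^{3/2}$.*

*4) If $r=r^\star$ and $2/5\le c<1/2$, there are a point $W\notin\mathcal R_1$ and two admissible losses with the same $X^\star$, such that $\nabla G(W)=0$ for one and $\nabla^2G(W)\succeq0$ for the other.*

The proof is in Appendix F.

*Remark 3.* Part 1 shows that $\gamma(c)\sigma$ is the exact worst-case magnitude of the negative curvature at a saddle. It connects the value $\sigma$ for matrix factorization [1, Theorems 2 and 3] with the known failure at $c^\star$ [9], [13].

Part 2 shows that for $r=r^\star$ the gradient bound in (10) is within a factor $90$ of optimal, uniformly in $c$, $\bar c$ and $r$. Taking $\bar c=1/2$ shows that the gradient bound in (7) must vanish linearly in $1-2c$.

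For $r>r^\star$, $\nu=0$ and small $d$, the gradient bound in (10) is proportional to $(r-r^\star)^{-1/4}d^{3/2}$. Part 3 shows that both exponents are correct. We do not claim that its dependence on $c$ and $\bar c$ is optimal when $r>r^\star$.

### E. Stylized application: Matrix sensing

Let $y=\mathcal A(X^\star)+z$ for a linear map $\mathcal A$ and a noise vector $z$, and let $f(X)=\frac12\|\mathcal A(X)-y\|^2$. Assumption 2 is then the restricted isometry property (RIP) of order $p=r+r^\star$ with constant $\delta_p=c$. Also $\nabla f(X^\star)=-\mathcal A^*(z)$. Theorem 3 and (5) give the following.

**Corollary 1.** *If $\delta_p<c^\star$, every $W$ with $\|\nabla G(W)\|_F\le\epsilon$ and $\nabla^2G(W)\succeq-\lambda I$, where $\lambda\ge0$, satisfies*

$$\|UV^T-X^\star\|_F\le\frac{2\sqrt p\,\|\mathcal A^*(z)\|+\sqrt{2p}\,\lambda+9\,p^{1/6}\epsilon^{2/3}}{c^\star-\delta_p}.$$

*Remark 4.* The corresponding result [9, Corollary 1.7] requires $\delta_p<c^\star/2$. Its optimization error scales as $\epsilon^{1/2}+\lambda^{1/2}$, with coefficients that depend on the norms of the factors. Corollary 1 holds under the condition that [9] shows to be necessary, and it needs no bound on the factors.

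## Appendix A. An Inequality for Orthogonal PSD Pairs

Throughout the appendices,

$$X=UV^T,\qquad M=\tfrac12WW^T,\qquad M^\star=\tfrac12W^\star W^{\star T},\qquad D=M-M^\star .$$

Thus $d=\|D\|_F$. The nonzero eigenvalues of $M^\star$ are the $r^\star$ nonzero singular values of $X^\star$.

**Lemma 1.** *Let $A,N$ be PSD matrices of order $n+m$ with $AN=0$, and let $t\in[0,1)$. Suppose that either*

*(i) $\|N\|\le(1-t)\sigma$, or*

*(ii) $t\le c^\star$ and $\|N\|\le\gamma(t)\sigma+(1+t)\lambda_r(A)$.*

*Then $\|A+N-M^\star\|_F\ge t\|A-M^\star\|_F$.*

*Proof.* Let $a_i,b_i\ge0$ be the eigenvalues of $A$ and $N$ in a common eigenbasis, so that $a_ib_i=0$. The quantity

$$\Gamma:=\|A+N-M^\star\|_F^2-t^2\|A-M^\star\|_F^2$$

depends on the eigenvectors of $M^\star$ only through $-2\langle(1-t^2)A+N,M^\star\rangle$. By von Neumann's inequality, there is an ordering $(z_i)$ of the eigenvalues of $M^\star$ such that

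$$\Gamma\ge\sum_i\big[(a_i+b_i-z_i)^2-t^2(a_i-z_i)^2\big].$$

Let $J=\{i:b_i>0,\ z_i>0\}$. A term with $i\notin J$ equals $(1-t^2)(a_i-z_i)^2$ or $b_i^2$, so it is nonnegative. A term with $i\in J$ equals $(z_i-b_i)^2-t^2z_i^2$, where $z_i\ge\sigma$. Under (i) we have $z_i-b_i\ge tz_i$ on $J$, and hence $\Gamma\ge0$.

Assume (ii) and put $x=\lambda_r(A)$. If $x>0$, at least $r$ indices have $a_i\ge x$. None of them lies in $J$, so at most $r^\star-|J|$ of them have $z_i>0$. Since $|J|\le r^\star$, at least

$$r-r^\star+|J|\ge\frac r{r^\star}|J|$$

of them have $z_i=0$. Each of these contributes at least $(1-t^2)x^2$. Therefore

$$\Gamma\ge\sum_{i\in J}\Big[\frac r{r^\star}(1-t^2)x^2+(z_i-b_i)^2-t^2z_i^2\Big],\tag{12}$$

and this also holds when $x=0$. For $i\in J$, the Cauchy–Schwarz inequality and (ii) give

$$K(t)\Big(\frac r{r^\star}(1-t^2)x^2+(z_i-b_i)^2\Big)^{1/2}\ge(1+t)x+z_i-b_i\ge z_i-\gamma(t)\sigma\ge tK(t)z_i .$$

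The last step uses $\gamma(t)\ge0$ and $z_i\ge\sigma$. So every term of (12) is nonnegative. ∎

## Appendix B. Reduction of an Arbitrary Point to an Orthogonal Pair

### A. Gradient and Hessian

We have

$$\nabla h(W)=\begin{bmatrix}\nabla f(X)V\\ \nabla f(X)^TU\end{bmatrix},\qquad\nabla\rho(W)=\frac12\begin{bmatrix}UB\\-VB\end{bmatrix}.$$

Because $B$ is symmetric, $\langle\nabla h,\nabla\rho\rangle=0$. Hence

$$\|\nabla G(W)\|_F^2=\|\nabla h(W)\|_F^2+\tfrac14\|WB\|_F^2 .\tag{13}$$

For a direction $\Delta$ with blocks $\Delta_U,\Delta_V$, put $Y=\Delta_UV^T+U\Delta_V^T$ and $C=U^T\Delta_U-V^T\Delta_V$. Then

$$\begin{aligned}[\nabla^2G(W)](\Delta,\Delta)={}&[\nabla^2f(X)](Y,Y)+2\langle\nabla f(X),\Delta_U\Delta_V^T\rangle\\&+\tfrac12\langle B,\Delta_U^T\Delta_U-\Delta_V^T\Delta_V\rangle+\tfrac14\|C+C^T\|_F^2 .\end{aligned}\tag{14}$$

Let $P$ be the orthogonal projector onto the sum of the column spaces of $U$ and $X^\star$. Its rank is at most $p$. Define

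$$S:=-P\nabla f(X)=\sum_js_ju_jv_j^T,$$

where the sum is a reduced SVD. Then

$$u_j^T\nabla f(X)v_j=-s_j,\qquad\|SV\|_F^2+\|S^TU\|_F^2\le\|\nabla h(W)\|_F^2 .\tag{15}$$

Let $w_1\ge\dots\ge w_r\ge0$ be the eigenvalues of $\frac12W^TW$.

**Lemma 2.** $\|S+E\|_F\le c\|E\|_F+\nu$.

*Proof.* The subspace $\mathcal L=\{Z:PZ=Z\}$ contains $X$ and $X^\star$, and its elements have rank at most $p$. By Assumption 2, the symmetric bilinear form

$$\int_0^1[\nabla^2f(X^\star+tE)](\cdot,\cdot)\,dt-\langle\cdot,\cdot\rangle$$

has norm at most $c$ on $\mathcal L$. Hence $\|P(\nabla f(X)-\nabla f(X^\star))-E\|_F\le c\|E\|_F$. Finally, $\|P\nabla f(X^\star)\|_F\le\nu$. ∎

### B. Consequence of a lower bound on the Hessian

**Lemma 3.** *Suppose $\nabla^2G(W)\succeq-\lambda I$. If $L>0$ and $L\ge\lambda+(1+c)w_r$, then*

$$\sum_j(s_j-L)_+^2\le\frac{1+c}{8L}\|\nabla h(W)\|_F^2 .$$

*Proof.* Choose a unit vector $\alpha$ with $\|W\alpha\|^2=2w_r$. Fix $j$ and take $\Delta_U=u_j\alpha^T$ and $\Delta_V=v_j\alpha^T$. Then $\|\Delta\|_F^2=2$, the second term of (14) is $-2s_j$, and the third term vanishes.

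Write $a=U^Tu_j$, $b=V^Tv_j$, $a_0=\alpha^Ta$ and $b_0=\alpha^Tb$. The matrix $Y$ has rank at most $2\le p$, and $\|Y\|_F^2=2w_r+2a_0b_0$. Also $C=(a-b)\alpha^T$, so

$$\tfrac14\|C+C^T\|_F^2=\tfrac12\|a-b\|^2+\tfrac12(a_0-b_0)^2\le\|a\|^2+\|b\|^2-2a_0b_0 .$$

Here we used the parallelogram law and $\|a+b\|\ge|a_0+b_0|$. The right-hand side is nonnegative, so we may multiply it by $1+c$. The terms in $a_0b_0$ then cancel in (14), which leaves

$$-2\lambda\le2(1+c)w_r-2s_j+(1+c)\big(\|U^Tu_j\|^2+\|V^Tv_j\|^2\big).$$

Thus $(s_j-L)_+\le\frac{1+c}2(\|U^Tu_j\|^2+\|V^Tv_j\|^2)$. Multiplying by $s_j^2$, summing over $j$ and using (15) gives

$$\sum_js_j^2(s_j-L)_+\le\tfrac{1+c}2\|\nabla h(W)\|_F^2 .$$

The claim follows because $s_j^2\ge4L(s_j-L)$. ∎

### C. The reduction

**Lemma 4.** *Suppose $\nabla^2G(W)\succeq-\lambda I$ with $\lambda\ge0$, and let $\tau>0$. Let $k$ be the number of indices with $w_i\ge\tau$. Let $A$ be obtained from $M$ by setting all eigenvalues below $\tau$ to zero. Put*

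$$\zeta=\frac{\|\nabla G(W)\|_F}{\sqrt\tau},\qquad\theta=\tau\sqrt{r-k},\qquad L=\lambda+(1+c)\max\{w_r,\tau\}.$$

*Then $\|A-M^\star\|_F\ge d-\theta$. Moreover, there is a PSD matrix $N$ of rank at most $p$ such that $AN=0$, $\|N\|\le L$ and*

$$\|A+N-M^\star\|_F\le cd+\sqrt2\,\nu+\tfrac52\zeta+2\theta .\tag{16}$$

*Proof.* After multiplying $W$ on the right by an orthogonal matrix, we may assume that $W^TW=2\operatorname{diag}(w_1,\dots,w_r)$. Write $W=[W_1,W_2]$, where $W_1$ has $k$ columns, and split $U$ and $V$ in the same way. Then

$$A=\tfrac12W_1W_1^T,\qquad\|M-A\|_F\le\theta,\qquad\|W_2\|_F^2\le2\theta^2/\tau .$$

This proves the first claim. Put $\zeta_1=\|\nabla h\|_F/\sqrt\tau$ and $\zeta_2=\|\nabla\rho\|_F/\sqrt\tau$. By (13), $\zeta^2=\zeta_1^2+\zeta_2^2$.

**Bounding the imbalance.** We have

$$\tau\zeta_2^2=\tfrac14\|WB\|_F^2=\tfrac14\sum_{i,j}(w_i+w_j)B_{ij}^2 .$$

So the entries with $\min\{i,j\}\le k$ contribute at most $4\zeta_2^2$ to $\|B\|_F^2$. The remaining block is $U_2^TU_2-V_2^TV_2$. The difference of two PSD matrices has Frobenius norm at most that of their sum, which here is $\|W_2^TW_2\|_F\le2\theta$. By (5),

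$$\|E\|_F^2\ge d^2-\tfrac14\|B\|_F^2\ge d^2-\zeta_2^2-\theta^2 .\tag{17}$$

**Lifting the gradient.** Let

$$q_j^\pm=\frac1{\sqrt2}\begin{bmatrix}u_j\\ \pm v_j\end{bmatrix},\qquad S_\pm=\sum_js_jq_j^\pm(q_j^\pm)^T,\qquad\widetilde S=S_+-S_-=\begin{bmatrix}0&S\\S^T&0\end{bmatrix}.$$

Then $\langle\widetilde S,D\rangle=\langle S,E\rangle$ and $\|S_+\|_F=\|S\|_F$. Since $S_+S_-=0$, (15) gives

$$\|S_-W\|_F\le\|\widetilde SW\|_F\le\zeta_1\sqrt\tau .$$

Let $\Pi$ be the orthogonal projector onto the complement of the column space of $W_1$. Define

$$N_0=\Pi S_+\Pi,\qquad T=\widetilde S-\Pi\widetilde S\Pi,\qquad F=D+N_0 .$$

Thus $\widetilde S=N_0+T-\Pi S_-\Pi$. We estimate the inner products of the last two terms with $D$.

Since $W_1^TW_1\succeq2\tau I$, we have $\|T\|_F^2\le2\|\widetilde S(I-\Pi)\|_F^2\le\zeta_1^2$. Since $\Pi T\Pi=0$,

$$\langle T,D\rangle=\langle T,F\rangle\ge-\zeta_1\|F\|_F .$$

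Since $M^\star\succeq0$ and $\Pi M\Pi=\frac12W_2W_2^T$,

$$\langle\Pi S_-\Pi,D\rangle\le\tfrac12\langle S_-W_2,W_2\rangle\le\zeta_1\theta .$$

Together these give

$$\langle S,E\rangle\ge\langle N_0,D\rangle-\zeta_1\|F\|_F-\zeta_1\theta .\tag{18}$$

**Combining the estimates.** Square the inequality of Lemma 2 and use $\|E\|_F\le\sqrt2d$:

$$(1-c^2)\|E\|_F^2+2\langle S,E\rangle+\|S\|_F^2\le2\sqrt2\,c\nu d+\nu^2 .$$

Insert (17), (18) and $\|S\|_F\ge\|N_0\|_F$. Because $\|F\|_F^2=d^2+2\langle N_0,D\rangle+\|N_0\|_F^2$, we obtain

$$\|F\|_F^2-2\zeta_1\|F\|_F\le(cd+\sqrt2\nu)^2+\zeta_2^2+2\zeta_1\theta+\theta^2 .$$

Adding $\zeta_1^2$ to both sides gives $(\|F\|_F-\zeta_1)^2\le(cd+\sqrt2\nu)^2+(\zeta+\theta)^2$. Hence

$$\|F\|_F\le cd+\sqrt2\nu+2\zeta+\theta .\tag{19}$$

**Clipping the eigenvalues.** Let $N$ be obtained from $N_0$ by replacing every eigenvalue above $L$ by $L$. Then $N$ is PSD of rank at most $p$, $AN=0$ and $\|N\|\le L$. By the min–max principle, $\lambda_j(N_0)\le\lambda_j(S_+)=s_j$. Lemma 3 and $L\ge(1+c)\tau$ now give

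$$\|N-N_0\|_F^2\le\frac{(1+c)\tau\zeta_1^2}{8L}\le\frac{\zeta^2}8 .$$

Since $A+N-M^\star=F+(N-N_0)-(M-A)$, (16) follows from (19). ∎

## Appendix C. Proof of Theorem 2 (gradient or curvature)

Suppose the first alternative in (10) fails. Apply Lemma 4 with

$$\lambda=\gamma(\bar c)\sigma,\qquad\tau=\eta\ell/16 .$$

Note that $\tau\le\eta\sigma/16\le\sigma/16$.

*Case I: $k=r$.* Here $A=M$, $\theta=0$ and $L\le\gamma(\bar c)\sigma+(1+\bar c)\lambda_r(A)$. Lemma 1(ii) with $t=\bar c$, together with (16), gives

$$(\bar c-c)d\le\sqrt2\nu+\tfrac52\zeta .$$

*Case II: $k<r$.* Here $L\le(\gamma(\bar c)+\eta/8)\sigma=(1-t)\sigma$, where $t=c+\frac78\eta<1$. By Lemma 1(i), the left-hand side of (16) is at least $t(d-\theta)$. So

$$\tfrac78\eta d\le\sqrt2\nu+\tfrac52\zeta+3\theta .\tag{20}$$

For $k<i\le r^\star$ we have $\lambda_i(M^\star)-\lambda_i(M)\ge\frac{15}{16}\sigma$. The Hoffman–Wielandt inequality therefore gives $r^\star-k\le(\frac{16}{15})^2d^2/\sigma^2$. Hence

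$$r-k\le\Big(\frac{16}{15}\Big)^2\Big(r-r^\star+\frac{d^2}{\sigma^2}\Big)=\Big(\frac{16\,d}{15\,\ell}\Big)^2,$$

and so $\theta\le\eta d/15$. We substitute this in (20), and use $\frac78-\frac15>\frac23$ and $\eta\ge\bar c-c$.

In both cases we arrive at

$$\tfrac23(\bar c-c)d\le\sqrt2\nu+\tfrac52\zeta=\sqrt2\nu+\frac{10\|\nabla G(W)\|_F}{\sqrt{\eta\ell}} .$$

This implies the second alternative in (10), because $\frac32\sqrt2<3$.

If $\nu=0$, $d>0$ and $\nabla G(W)=0$, the first alternative must hold for every $\bar c\in(c,c^\star]$. Letting $\bar c\downarrow c$ proves the last assertion. ∎

## Appendix D. Proof of Theorem 3 (approximate second-order points)

Apply Lemma 4 with an arbitrary $\tau>0$. Since $\max\{w_r,\tau\}\le\lambda_r(A)+\tau$,

$$\|N\|\le(1+c)\lambda_r(A)+\lambda+2\tau .$$

Clip the eigenvalues of $N$ once more, at the level $(1+c)\lambda_r(A)$. As $\operatorname{rank}N\le p$, this changes $N$ by at most $(\lambda+2\tau)\sqrt p$ in Frobenius norm. The clipped matrix satisfies Lemma 1(ii) with $t=c^\star$. Therefore

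$$c^\star(d-\theta)\le cd+\sqrt2\nu+\tfrac52\zeta+2\theta+(\lambda+2\tau)\sqrt p .$$

Since $\theta\le\tau\sqrt p$,

$$(c^\star-c)d\le\sqrt2\nu+\sqrt p\,\lambda+\frac{5\epsilon}{2\sqrt\tau}+5\sqrt p\,\tau .$$

If $\epsilon>0$, take $\tau=\frac25(\epsilon/\sqrt p)^{2/3}$. The last two terms then sum to less than $6p^{1/6}\epsilon^{2/3}$. If $\epsilon=0$, let $\tau\downarrow0$. ∎

## Appendix E. Proof of Theorem 1 (robust strict saddle property)

### A. Regularity condition for the region $\mathcal R_1$

Replace $W^\star$ by $W^\star R$, and let $H=W-W^\star$ have blocks $H_U,H_V$. Then $H^TW^\star$ is symmetric and $\sigma_r^2(W^\star)=2\sigma$. Expanding $\|HH^T+HW^{\star T}+W^\star H^T\|_F^2$ gives

$$4d^2=2\|H^TW\|_F^2+2\|W^\star H^T\|_F^2-\|H^TH\|_F^2\ge\big(4\sigma-\|H\|_F^2\big)\|H\|_F^2 .\tag{21}$$

Put $e^2=\|E\|_F^2+\frac14\|B\|_F^2$. On $\mathcal R_1$, (5) and (21) give

$$e^2\ge d^2\ge\tfrac34\sigma\|H\|_F^2\ge\tfrac34\|H^TH\|_F^2 .\tag{22}$$

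Let $Z=H_UH_V^T$ and $B_H=H_U^TH_U-H_V^TH_V$. Then $PZ=Z$ and $H_UV^T+UH_V^T=E+Z$. With $\nu=0$, Lemma 2 reads $-2\langle S,E\rangle\ge(1-c^2)\|E\|_F^2+\|S\|_F^2$. Hence

$$\langle\nabla h,H\rangle=-\langle S,E\rangle-\langle S,Z\rangle\ge\tfrac12(1-c^2)\|E\|_F^2-\tfrac12\|Z\|_F^2 .$$

Since $U^{\star T}U^\star=V^{\star T}V^\star$, we also have

$$\langle\nabla\rho,H\rangle=\tfrac14\langle B,B+B_H\rangle\ge\tfrac18\|B\|_F^2-\tfrac18\|B_H\|_F^2 .$$

Add these, and use $4\|Z\|_F^2+\|B_H\|_F^2=\|H^TH\|_F^2$, $c\le\frac12$ and (22):

$$\langle\nabla G,H\rangle\ge\tfrac38e^2-\tfrac18\|H^TH\|_F^2\ge\tfrac5{24}e^2\ge\tfrac{\sigma}{16}\|H\|_F^2+\tfrac18e^2 .\tag{23}$$

Lemma 2 also gives $\|\nabla f(X)^TU\|_F=\|S^TU\|_F\le(1+c)\|E\|_F\|U\|$. The same argument applied to transposes gives $\|\nabla f(X)V\|_F\le(1+c)\|E\|_F\|V\|$. On $\mathcal R_1$,

$$\|W\|^2\le\|U\|^2+\|V\|^2\le\big(\sqrt{2\|X^\star\|}+\|H\|_F\big)^2\le(1+\sqrt2)^2\|X^\star\| .$$

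By (13), it follows that

$$\|\nabla G\|_F^2\le\tfrac94(1+\sqrt2)^2\|X^\star\|e^2\le\tfrac{105}8\|X^\star\|e^2 .$$

Substituting this in (23) proves (6).

### B. Negative curvature or large gradient

Apply Theorem 2 with $\bar c=(1+2c)/4\in[\frac14,\frac12)$. Then $\frac85\le K(\bar c)\le2$, and so

$$\gamma(\bar c)\ge\frac{1-2c}2,\qquad\bar c-c=\frac{1-2c}4,\qquad\eta\ge\frac25-\frac c5\ge\frac3{10}.$$

Moreover $\ell=\sigma$, and (4) gives $d^2\ge(\sqrt2-1)\sigma\operatorname{dist}^2(W,W^\star)$. Since $\frac1{60}\sqrt{0.3(\sqrt2-1)}>\frac1{175}$, (7) follows. The bound (8) is the last assertion of Theorem 2. ∎

Remark 2 used $d^2\ge\frac34\sigma^2$ outside $\mathcal R_1$. This follows from (21) when $\sigma\le\|H\|_F^2\le3\sigma$, and from (4) when $\|H\|_F^2\ge3\sigma$.

## Appendix F. Proof of Theorem 4 (optimality)

### A. A family of examples

Consider the $n\times m$ matrices $J_1=\operatorname{diag}(I_r,0,0)$ and $J_2=\operatorname{diag}(0_r,I_{r^\star},0)$. Let $X^\star=J_2$. Let $U$ and $V$ each consist of $\sqrt x\,I_r$ followed by zero rows. Then

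$$B=0,\qquad E=xJ_1-J_2,\qquad d^2=rx^2+r^\star,\qquad\operatorname{dist}^2(W,W^\star)=2(rx+r^\star).$$

Suppose $x,a,s\ge0$ satisfy

$$r(x-a)^2+r^\star(1-s)^2=c^2(rx^2+r^\star),\qquad a\le2(1-c)x .\tag{24}$$

We claim that some admissible $f$ has

$$\|\nabla G(W)\|_F=a\sqrt{2rx},\qquad\lambda_{\min}(\nabla^2G(W))\ge\min\{0,(1+c)x-s\}.\tag{25}$$

By (24), the matrix $E'=aJ_1-sJ_2-E$ has norm $c\|E\|_F$. So there is a map $\mathcal Q$, either a Householder reflection or the identity, that satisfies $c\mathcal QE=E'$ and fixes every matrix orthogonal to $J_1$ and $J_2$. Define

$$f(Z)=\tfrac12\big\langle Z-X^\star,(\mathrm{Id}+c\mathcal Q)(Z-X^\star)\big\rangle .$$

This loss is admissible, and $\nabla f(X)=aJ_1-sJ_2$. The gradient formula in (25) follows.

For the Hessian, split $\Delta_U$ into its first $r$ rows $P_1$ and its remaining rows $P_2$. Split $\Delta_V$ into $Q_1,Q_2$ in the same way. In (14),

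$$Y=\sqrt x\begin{bmatrix}P_1+Q_1^T&Q_2^T\\P_2&0\end{bmatrix},$$

and $\mathcal Q$ fixes the off-diagonal blocks. Writing $\operatorname{sym}$ for the symmetric part, we get

$$\begin{aligned}[\nabla^2G(W)](\Delta,\Delta)\ge{}&(1-c)x\|P_1+Q_1^T\|_F^2+x\|\operatorname{sym}(P_1-Q_1)\|_F^2+2a\langle P_1,Q_1\rangle\\&+\big((1+c)x-s\big)\big(\|P_2\|_F^2+\|Q_2\|_F^2\big).\end{aligned}$$

The matrices $P_1+Q_1^T$ and $P_1-Q_1$ have the same skew-symmetric part. Also $4\langle P_1,Q_1\rangle\ge-\|P_1-Q_1\|_F^2$. So the first line is at least $((1-c)x-\frac a2)\|P_1-Q_1\|_F^2\ge0$. This proves (25).

### B. Choice of parameters

*Part 1.* Write $K=K(c)$ and take

$$a=0,\qquad s=s_0:=1-\frac cK,\qquad x=x_0:=\frac{r^\star c}{r(1-c)K}.$$

By (9), condition (24) holds and $s_0-(1+c)x_0=\gamma(c)$. So $W$ is critical, and $\lambda_{\min}(\nabla^2G(W))\ge\min\{0,-\gamma(c)\}$. For $c\ge c^\star$ the Hessian is therefore PSD. For $c<c^\star$, Theorem 2 gives the reverse inequality.

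*Part 2.* Let $t=(\gamma(c)-\gamma(\bar c))/(1+c)$ and take

$$s=s_0,\qquad x=x_0+t,\qquad a=x-\sqrt{x_0^2+c^2(x^2-x_0^2)} .$$

Then $0\le a\le t\le x$, and (24) holds. By (25), $\lambda_{\min}(\nabla^2G(W))\ge-\gamma(\bar c)$.

Since $|\gamma'|\le3$ on $[0,\frac12]$, we have $t\le3(\bar c-c)$. Since $K\ge\sqrt2$, we have $x_0=cK/2\le2c(K-1)$. Together with $\eta=c(K-1)+(1+c)t$, this gives $x\le2\eta$. Finally $\ell=1$, and $\sqrt{2rx}$ is at most both $2\sqrt\eta\,d$ and $\operatorname{dist}(W,W^\star)$. The bound now follows from (25).

*Part 3.* This part uses a separate example. Take $f(Z)=\frac12\|Z-X^\star\|_F^2$ with $X^\star=\operatorname{diag}(I_{r^\star},0)$. Let $U$ and $V$ each consist of $\operatorname{diag}(I_{r^\star},\sqrt x\,I_{r-r^\star})$ followed by zero rows, where $x>0$. Then $d=x\sqrt{r-r^\star}$ and $\|\nabla G(W)\|_F^2=2(r-r^\star)x^3$, which is the stated value.

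By (5), $G$ is the sum of $\frac12d^2$ and a convex quadratic. The Hessian form of $\frac12d^2$ is

$$\tfrac14\|W\Delta^T+\Delta W^T\|_F^2+\langle D,\Delta\Delta^T\rangle .$$

It is nonnegative because $D\succeq0$.

*Part 4.* In the family above, take $x=(1-c)/(1+c)$. This point lies outside $\mathcal R_1$. For $c\ge2/5$ we have $(1-c)^3\le c^2(1+c)$, that is, $(1-c^2)x^2\le c^2$. So (24) has a solution with $a=0$, and $W$ is critical for the resulting loss.

The choice $a=(1-c)x$, $s=1-c$ also satisfies (24). It has $(1+c)x=s$, so the Hessian at $W$ is PSD for this second loss. ∎
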